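\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\can}{\mathrm{can}}

\begin{document}

\title{On the Whitehead spectrum of an aspherical space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hesselholt evaluated the homotopy groups of the topological Whitehead spectrum of the circle through degree three. We extend his theorem to the classifying space of every torsion-free group that satisfies the Farrell--Jones conjecture, and to degree four. The answer involves the homology of centralizers and, in degree four, the squaring map. It is a special case of a calculation, valid for every connected space, of the fiber of the linearization map. We express this fiber in all degrees in terms of the free loop space. At odd primes it is an equivariant homology theory of the free loop space, up to an explicit term built from the cokernel of $J$. At the prime two, a description by equivariant homology exists through degree three, and we show that none exists in degree four.
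\end{abstract}

\section*{Introduction}

Let $M$ be a compact connected smooth manifold, and let $\mathcal{C}(M)$ be its space of topological concordances. If $\dim M \geqslant \max\{2q+9,3q+7\}$, then Igusa's stability theorem~\cite{igusa} and the stable parametrized $h$-cobordism theorem~\cite[Thm.~0.1, Cor.~1.4.2]{wjr} give an isomorphism
$$\pi_q(\mathcal{C}(M)) \cong \Wh_{q+2}^{\Top}(M).$$
The spectrum $\Wh^{\Top}(M)$ is defined for every connected space $M$. We take it to be the cofiber of the assembly map $M_+ \wedge K(\Sph) \to K(\Sph[\Omega M])$. Replacing the sphere spectrum by the integers, we get a spectrum $\Wh^{\Z}(M)$, and we define $\Wh(M,I)$ by the cofibration sequence
$$\Wh(M,I) \to \Wh^{\Top}(M) \to \Wh^{\Z}(M).$$
If $M = BG$ with $G$ torsion-free, then the $K$-theoretic Farrell--Jones conjecture predicts that the right-hand term is trivial. This is known, for instance, for hyperbolic groups~\cite{blr} and for CAT(0)-groups~\cite{wegner}, and hence for all closed manifolds of non-positive curvature. In these cases $\Wh(M,I)$ is the whole Whitehead spectrum.

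Let $\T$ be the circle group, let $LM = \operatorname{Map}(\T,M)$ be the free loop space, and view $M \subset LM$ as the constant loops. We write $H_*^{\T}$ for Borel homology, $\rho \colon H_* \to H_*^{\T}$ for the canonical map, $\beta$ for the mod $2$ Bockstein, and $\psi$ for the map induced by traversing a loop twice. Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be a connected space. The group $\Wh_q(M,I)$ is zero for $q \leqslant 1$, and there are natural isomorphisms
$$\begin{aligned}
\Wh_2(M,I) & \cong H_0(LM,M;\F_2), \\
\Wh_3(M,I) & \cong H_0(LM,M;\F_2) \oplus H_1(LM,M;\F_2), \\
\Wh_4(M,I) & \cong H_0(LM,M;\Z/24) \oplus E.
\end{aligned}$$
Here $E$ is a natural extension
$$0 \to H_1^{\T}(LM,M;\F_2) \to E \to H_2(LM,M;\F_2) \to 0$$
in which twice any lift of a class $x$ is equal to $\rho(1+\psi)\beta(x)$.
\end{theorem}

Thus $E$ is a direct sum of cyclic groups of order $2$ and $4$, and the number of summands of order $4$ is the rank of $\rho(1+\psi)\beta$. The space $LBG$ is equivalent to the disjoint union, over the conjugacy classes $(g)$, of the classifying spaces of the centralizers $Z(g)$. So if $\Wh^{\Z}(BG)$ is trivial, then
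$$\begin{aligned}
\Wh_3^{\Top}(BG) & \cong \bigoplus_{(g) \neq 1} \big( \Z/2 \oplus H_1(Z(g);\F_2) \big), \\
\Wh_4^{\Top}(BG) & \cong \bigoplus_{(g) \neq 1} \Z/24 \; \oplus \; E,
\end{aligned}$$
where $E$ is an extension of $\bigoplus_{(g) \neq 1} H_2(Z(g);\F_2)$ by $\bigoplus_{(g) \neq 1} H_1(Z(g)/\langle g \rangle;\F_2)$, and $\psi$ is induced by the inclusions $Z(g) \subset Z(g^2)$. This determines $\pi_1(\mathcal{C}(M))$ and $\pi_2(\mathcal{C}(M))$ for every closed non-positively curved manifold of dimension at least $13$.

The statement for $q \leqslant 2$ goes back to Hatcher and Wagoner~\cite{hw}, Igusa~\cite{igusa1}, and Waldhausen~\cite{waldhausen}. For $M = S^1$ and $q \leqslant 3$, we recover the groups found by Hesselholt~\cite[Thm.~1]{hesselholt}, by a different proof. Negatively curved manifolds and torsion-free hyperbolic groups were reduced to the circle in~\cite{fj} and~\cite{elpuw}. To our knowledge, the general statements for $q = 3$ and $q = 4$ are new.

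The circle governs all other spaces, in every degree. Let $\W$ be the topological monoid of self-maps $z \mapsto wz^n$ of $\T$ with $w \in \T$ and $n \geqslant 1$. It acts from the right on $LM$ and on the mapping cone $LM/M$. Let $N$ be the fiber of $K(\Sph[x]) \to K(\Sph)$, so that $\Wh^{\Top}(S^1) \simeq N \vee N$. The action of $\W$ on the circle makes $N$ a left module over the ring spectrum $\Lambda = \Sigma^{\infty}\W_+$.

\begin{theorem}\label{alldegrees}
For every connected space $M$, there is a natural equivalence
$$\Wh(M,I) \simeq (LM/M) \wedge_{\Lambda} N.$$
Moreover, $N$ can be built from free $\Lambda$-cells, with finitely many in each dimension.
\end{theorem}

The first statement is in the spirit of the Farrell--Jones conjecture in $A$-theory~\cite{elpuw} and of the assembly results in~\cite{lrrv}, but it requires no hypothesis on $M$. The second complements a result of Grunewald, Klein, and Macko~\cite{gkm}, who showed that the homotopy groups of $N$ need not be finitely generated under the Verschiebung operators alone.

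At an odd prime $p$, we can be more explicit. Let $j$ be the connective cover of the $K(1)$-local sphere, and let the cokernel of $J$ spectrum $C$ be the fiber of $\Sph_p \to j$. Give $j$ the trivial $\T$-action, and let $Y$ be the fiber of the canonical $\T$-map $j \to \tau_{\geqslant 0}(j^{tC_p})$, whose target has the residual action of $\T/C_p \cong \T$. For $Z = \Sigma^{\infty}LM/M$, let $P(Z)$ be the homotopy pullback of
$$\Sigma Z_{h\T} \xrightarrow{\ \mathrm{trf}\ } Z \xleftarrow{\ 1 - \psi_p\ } Z,$$
where $\mathrm{trf}$ is the circle transfer and $\psi_p$ traverses a loop $p$ times.

\begin{theorem}\label{odd}
Let $p$ be an odd prime, let $M$ be a connected space, and let $Z = \Sigma^{\infty}LM/M$.

{\rm (i)} There is a natural cofibration sequence
$$C \wedge P(Z) \to \Wh(M,I)_{(p)} \to \Sigma (Y \wedge Z)_{h\T}.$$

{\rm (ii)} For $q \leqslant 2p^2-2p-4$, the right-hand map is an isomorphism on $\pi_q$. In this range, $\Wh_q(M,I)_{(p)}$ is the abutment of a spectral sequence whose $E^1$-term in total degree $q$ consists of the groups
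$$A_q^k = H_{q-2k(p-1)}^{\T}\big(S(\mathbb{C}^k) \times (LM,M);\F_p\big) \qquad (1 \leqslant k \leqslant p-1).$$

{\rm (iii)} For $q \leqslant 4p-5$, the group $\Wh_q(M,I)_{(p)}$ is $H_{q-2p+2}(LM,M;\F_p)$. If $M = BG$, where $G$ has cohomological dimension less than $2p-2k$, then it is $A_q^k$ for all $q$ in the range of~{\rm (ii)} with $2k(p-1) \leqslant q < 2(k+1)(p-1)$.
\end{theorem}

The groups for the circle with $q \leqslant 4p-7$ were found in~\cite{gkm}, by an approximation that applies to any discrete group in that range. The essential input to Thm.~\ref{odd} is the description of the topological Hochschild spectrum of the integers by Devalapurkar and Raksit~\cite{dr}. We deduce~(i) from it by the method used for the fiber squares of~\cite{ammn} and~\cite{dr}.

Thm.~\ref{odd}~(ii) and Goodwillie's rational theorem~\cite{goodwillie} suggest that $\Wh_*(BG,I)$ might be a Borel homology theory of $LBG/BG$, and hence a sum of independent contributions from the conjugacy classes. Thm.~\ref{main} shows exactly where this first fails.

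\begin{corollary}\label{sharp}
There is a $\T$-spectrum $X$ such that $\Wh_q(M,I) \cong \pi_q((X \wedge LM/M)_{h\T})$ for all connected $M$ and all $q \leqslant 3$. There is no $\T$-spectrum for which this holds for $q = 4$, even as an abstract isomorphism and only for classifying spaces of finite groups.
\end{corollary}

We do not evaluate the $2$-primary groups for $q \geqslant 5$, and we do not determine the canonical involution, which is needed to pass from concordances to homeomorphisms.

The proof of Thm.~\ref{main} runs as follows. As in~\cite{hesselholt}, the cyclotomic trace replaces relative $K$-theory by relative topological cyclic homology (Sect.~\ref{tcsection}). We then filter the sphere spectrum by its connective covers. The Frobenius raises the filtration, so the filtration quotients of topological cyclic homology are homotopy orbit spectra. This idea is due to Brun~\cite{brun}, and for connective covers it gives the orbit filtration of Angelini-Knoll and Bay{\i}nd{\i}r~\cite[Sect.~4]{ab}. We construct the version we need, and prove Thm.~\ref{alldegrees}, in Sect.~\ref{filtrationsection}. The main calculation, in Sect.~\ref{boundarysection}, concerns the first boundary map of the filtration, where the Frobenius produces the operator $1+\psi$. We prove Thm.~\ref{odd} in Sect.~\ref{oddsection}, which is not used afterwards, and Thm.~\ref{main} and Cor.~\ref{sharp} in Sect.~\ref{lowsection}.

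\section{Topological cyclic homology}\label{tcsection}

We work in the $\infty$-category of spectra. A $\T$-spectrum is a spectrum with $\T$-action, and a spectrum is $k$-connective if its homotopy groups vanish in degrees less than $k$. We often omit $\Sigma^{\infty}$ from the notation. We write $X_p$ for the $p$-completion of $X$ and $T(A)$ for the topological Hochschild spectrum of a ring spectrum $A$.

If $X$ is a bounded below cyclotomic spectrum, then by~\cite[Cor.~1.5]{ns}, the spectrum $\TC(X)$ is the fiber of
$$\can - \varphi \colon X^{h\T} \to \prod_p (X^{tC_p})^{h\T},$$
and the target is the profinite completion of $X^{t\T}$. We say that a bounded below spectrum has \emph{bounded torsion} if each of its homotopy groups is annihilated by some positive integer. If $X$ has bounded torsion, then so does $X_{h\T}$. Both are then profinitely complete, and hence so are $X^{h\T}$ and $X^{t\T}$. In this case the target above is $X^{t\T}$, and the fiber of $\can$ is $\Sigma X_{h\T}$.

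Suppose that the $p$th Frobenius of $X$ lifts to a $\T$-map $\psi_p \colon X \to X^{hC_p}$. Then the $p$th component of $\can - \varphi$ is $\can \circ (1 - \psi_p^{h\T})$. Hence $1 - \psi_p^{h\T}$ induces a natural map
\begin{equation}\label{log}
\TC(X) \to (\Sigma X_{h\T})_p.
\end{equation}
By B\"okstedt, Hsiang, and Madsen~\cite{bhm}, in the form of~\cite[Prop.~IV.3.4]{ns}, there is moreover a natural equivalence
\begin{equation}\label{pullback}
\TC(X)_p \simeq P(X)_p,
\end{equation}
where $P(X)$ is the pullback of $\mathrm{trf} \colon \Sigma X_{h\T} \to X$ along $1 - \psi_p$.

Let $V_n \in \W$ be the map $z \mapsto z^n$. A right $\Lambda$-module $Z$ is a $\T$-spectrum, and right multiplication by $V_p$ refines to a $\T$-map $\psi_p \colon Z \to Z^{hC_p}$. These maps make $Z$ a cyclotomic spectrum; see~\cite[Sect.~2]{mccandless}. Let $T(\Sph,I)$ be the fiber of $T(\Sph) \to T(\Z)$. For a connective right $\Lambda$-module $Z$, we define
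$$\Phi(Z) = \TC(T(\Sph,I) \wedge Z).$$

\begin{proposition}\label{trace}
The fiber of $K(\Sph[\Omega M]) \to K(\Z[\Omega M])$ is equivalent to $\Phi(LM_+)$, naturally in the connected space $M$. Moreover, $N \simeq \Phi(\Lambda)$.
\end{proposition}

\begin{proof}
For a map of connective ring spectra that is an isomorphism on $\pi_0$, the cyclotomic trace identifies relative $K$-theory with relative topological cyclic homology~\cite[Thm.~7.0.0.2]{dgm}. There is an equivalence of cyclotomic spectra $T(A[\Omega M]) \simeq T(A) \wedge LM_+$ by~\cite[Sect.~IV.3]{ns}. If one uses the path groupoid in place of the loop group, these equivalences are natural for unpointed maps. This proves the first statement.

The subspace $\W \subset LS^1$ is a deformation retract of the space of loops of positive degree, and $T(A[x]) \simeq T(A) \wedge (\Sph \vee \Lambda)$. Since $K(\Z[x]) \simeq K(\Z)$, the second statement follows in the same way. Under this equivalence, the action of $\W$ by self-maps of the circle corresponds to left multiplication on $\Lambda$.
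\end{proof}

\section{The orbit filtration}\label{filtrationsection}

The connective covers $\tau_{\geqslant k}\Sph$ form a filtered commutative ring spectrum. The associated graded ring spectrum $B$ is a commutative $H\Z$-algebra with $B_k = \Sigma^k H\pi_k(\Sph)$ in weight $k$. The cyclic bar construction in filtered spectra gives a multiplicative $\T$-equivariant filtration
$$\Sph = T(\Sph) = \Fil^0 \leftarrow \Fil^1 \leftarrow \Fil^2 \leftarrow \cdots$$
whose quotient $\gr^k = \Fil^k/\Fil^{k+1}$ is the weight $k$ part of $T(B)$. The Frobenius refines to compatible maps
$$\varphi_p \colon \Fil^k \to (\Fil^{pk})^{tC_p}$$
that induce the Frobenius $\gr^k \to (\gr^{pk})^{tC_p}$ of $T(B)$; see~\cite[Sect.~3, Appendix~A]{ammn}. In particular, each $\Fil^k$ is a cyclotomic spectrum, $\gr^0 = T(\Z)$, and $\Fil^1 = T(\Sph,I)$. The inclusion of the $0$-simplices gives maps $\tau_{\geqslant k}\Sph \to \Fil^k$.

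Let $h \in \pi_1(\gr^1)$ be the image of the Hopf class $\eta$. Let $d$ be Connes' operator. It is given by the action of the class in $\pi_1(\Sigma^{\infty}\T_+)$ that lifts the fundamental class and maps to zero in $\pi_1(\Sph)$. It is a derivation, and it is zero if the action is trivial.

\begin{lemma}\label{graded}
{\rm (i)} For $k \geqslant 1$, the spectra $\Fil^k$ and $\gr^k$ are $k$-connective with finite homotopy groups, and $\pi_k(\Sph) \to \pi_k(\gr^k)$ is an isomorphism.

{\rm (ii)} There is an equivalence of $\T$-spectra $\gr^1 \simeq \T_+ \wedge U$, where $U = T(\Z) \wedge_{H\Z} B_1 \simeq \Sigma T(\Z)/2$.

{\rm (iii)} The group $\pi_3(\gr^2)$ is generated by $h\,dh$.
\end{lemma}

\begin{proof}
The spectrum $\Fil^k$ is a colimit of $k$-connective spectra. The skeleton filtration of $T(B)$ has quotients $\Sigma^n B \wedge (B/\Sph)^{\wedge n}$. For $k \geqslant 1$, the weight $k$ part of this quotient is $(n+k)$-connective with finite homotopy groups. Hence $\gr^k$ and $\Fil^k$ have finite homotopy groups, and $\pi_k(B_k) \to \pi_k(\gr^k)$ is onto. This map is injective, since the commutative ring spectrum $B$ is a retract of $T(B)$. This proves~(i).

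The weight one part of the cyclic bar construction of $B$ is the free cyclic spectrum on the simplicial spectrum $[n] \mapsto B_1 \wedge B_0^{\wedge n}$, whose realization is $U$. This proves~(ii).

Finally, every class in $\pi_3(\gr^2)$ comes from the $1$-skeleton, and $\pi_3(B_2) = 0$. The map $\Sigma B \wedge B \to T(B)$ that takes $x \otimes y$ to $x\,dy$ factors through the $1$-skeleton and lifts the projection onto $\Sigma B \wedge (B/\Sph)$. This projection is onto on $\pi_3$ in weight $2$. So $\pi_3(\gr^2)$ is generated by $h^2\,d(1)$, $h\,dh$, and $d(h^2)$. The first and the last are zero, because $d$ is a derivation and $h$ has odd degree.
\end{proof}

For $k \geqslant 1$ and $Z$ a connective right $\Lambda$-module, we put
$$\Phi^k(Z) = \TC(\Fil^k \wedge Z), \qquad D^k(Z) = \Sigma(\gr^k \wedge Z)_{h\T}, \qquad N^k = \Phi^k(\Lambda).$$
Thus $\Phi^1 = \Phi$ and $N^1 = N$, while $D^k(Z)$ depends only on the underlying $\T$-spectrum of $Z$.

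\begin{proposition}\label{filtration}
There is a natural cofibration sequence
$$\Phi^{k+1}(Z) \to \Phi^k(Z) \to D^k(Z).$$
The spectrum $\Phi^k(Z)$ is $(k+1)$-connective and has bounded torsion, and the canonical map $Z \wedge_{\Lambda} N^k \to \Phi^k(Z)$ is an equivalence.
\end{proposition}

\begin{proof}
Since $pk \geqslant k+1$, the filtered Frobenius gives a null-homotopy of each Frobenius map of the cyclotomic spectrum $\Fil^k/\Fil^{k+1}$. As $\gr^k \wedge Z$ has bounded torsion, we get $\TC((\Fil^k/\Fil^{k+1}) \wedge Z) \simeq D^k(Z)$. This gives the cofibration sequence.

For connectivity reasons, the limits over $m$ of $\Fil^m \wedge Z$ and of $(\Fil^m \wedge Z)_{h\T}$ are trivial. The same is therefore true for the homotopy fixed points, for the Tate spectra, and for $\Phi^m(Z)$. So $\Phi^k(Z)$ is the limit of the tower $\Phi^k(Z)/\Phi^m(Z)$. Its layers $D^m(Z)$ are $(m+1)$-connective, have bounded torsion, and preserve colimits in $Z$. It follows that $\Phi^k(Z)$ is $(k+1)$-connective, has bounded torsion, and preserves colimits. The last statement holds because $\Lambda$ generates the connective right $\Lambda$-modules under colimits.
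\end{proof}

\begin{proof}[Proof of Thm.~\ref{alldegrees}]
By Prop.~\ref{trace}, the spectrum $\Wh(M,I)$ is the cofiber of the assembly map $\operatorname{colim}_{x \in M} \Phi(L\{x\}_+) \to \Phi(LM_+)$. Since $\Phi$ preserves colimits, this is the map $\Phi(M_+) \to \Phi(LM_+)$ induced by the constant loops. Hence
\begin{equation}\label{whitehead}
\Wh(M,I) \simeq \Phi(LM/M) \simeq (LM/M) \wedge_{\Lambda} N.
\end{equation}

The homotopy groups of $\gr^k$ and of $\Sigma^{\infty}\T_+$ are finitely generated. So $\gr^k$ can be built from cells $\Sigma^n\T_+$, with finitely many in each dimension. Each such cell contributes a cell $\Sigma^{n+1}\Lambda$ to $D^k(\Lambda)$. Thus the left $\Lambda$-modules $D^k(\Lambda)$ and $N/N^m$ are almost perfect in the sense of~\cite[Sect.~7.2.4]{lurie}. This property is defined in terms of truncations, and $\tau_{\leqslant m}N \simeq \tau_{\leqslant m}(N/N^m)$. So $N$ is almost perfect, which is equivalent to the second statement.
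\end{proof}

\section{The first boundary map}\label{boundarysection}

We use three facts about the integers. First, by B\"okstedt's theorem, $\pi_{2i-1}(T(\Z)) \cong \Z/i$ and $\pi_{2i}(T(\Z)) = 0$ for $i \geqslant 1$; see~\cite[Thm.~1.1]{lm}. Second, there is a class $\lambda \in K_3(\Z)$ whose trace generates $\pi_3(T(\Z))$~\cite{rognes}. We also write $\lambda$ for its images in $\pi_3(T(\Z)^{h\T})$ and $\pi_3(T(\Z))$. Third, $K_4(\Z) = 0$~\cite{rognes1}. A form of the next lemma appears in~\cite[Sect.~7]{hesselholt}.

\begin{lemma}\label{lambda}
The boundary map $\pi_3(\gr^0) \to \pi_2(\gr^1)$ takes $\lambda$ to $dh$, which is non-zero.
\end{lemma}

\begin{proof}
Let $\tilde{\eta} \in \pi_1(\Fil^1)$ be the image of $\eta$. The class $d\tilde{\eta}$ maps to $dh$, which is non-zero by Lemma~\ref{graded}~(ii). It maps to zero in $\pi_2(\Fil^0)$, since $\T$ acts trivially on $\Sph$. So $d\tilde{\eta}$ is the boundary of the only non-zero element of $\pi_3(T(\Z))$.
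\end{proof}

Let $\partial \colon D^1(Z) \to \Sigma D^2(Z)$ be the boundary map of the filtration in Prop.~\ref{filtration}.

\begin{lemma}\label{decomposition}
We have $\partial = \partial_0 + \partial_1$. Here $\partial_0$ is induced by the boundary map $\gr^1 \to \Sigma\gr^2$, and $\partial_1$ is, up to sign, the composite
$$D^1(Z) \to (\gr^1 \wedge Z)^{h\T} \xrightarrow{\ \theta\ } (\gr^2 \wedge Z)^{t\T} \to \Sigma D^2(Z).$$
The outer maps come from the norm sequences, and $\theta$ is induced by the Frobenius maps $\gr^1 \to (\gr^2)^{tC_2}$ and $Z \to Z^{tC_2}$.
\end{lemma}

\begin{proof}
Apply $(- \wedge Z)^{h\T}$ and $(- \wedge Z)^{t\T}$ to $\gr^2 \to \Fil^1/\Fil^3 \to \gr^1$, and call the resulting cofibration sequences $Q' \to Q \to Q''$ and $R' \to R \to R''$. Then $\partial$ is the connecting map of the sequence of fibers of $\can - \varphi$. Only the prime $2$ contributes to $\varphi$, since $\gr^1$ and $\gr^2$ are $2$-primary torsion. The filtered Frobenius factors $\varphi$, as a map of cofibration sequences, as
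$$Q \to Q'' \xrightarrow{\ \theta\ } R' \to R.$$

For any map $f = (f',f,f'')$ between the two sequences, the connecting map is obtained as follows. Pull $Q$ back to the fiber of $f''$ and push $R$ out to the cofiber of $f'$. Then $f$ induces a map of cofibration sequences that is null on both outer terms. Such a map is the same as a map from the fiber of $f''$ to the cofiber of $f'$, and this is the connecting map. Subtracting $\varphi$ from $f = \can$ leaves $f'$ and $f''$ unchanged, and it changes the connecting map by the composite in the statement.
\end{proof}

As a right $\T$-spectrum, $\Lambda$ is the wedge of the spectra $\Lambda_n = \Sigma^{\infty}(\T V_n)_+$ with $n \geqslant 1$, and $\psi_2$ takes $\Lambda_n$ to $\Lambda_{2n}$. We have $D^k(\Lambda_1) = \Sigma\gr^k$. For $x \in \pi_q(\gr^k)$, we write $\sigma x \in \pi_{q+1}(D^k(\Lambda))$ for the corresponding class in this summand. Let $\nu$ be a generator of $\pi_3(\gr^3) \cong \Z/24$. Since $\pi_{k+1}(N^k) \to \pi_{k+1}(D^k(\Lambda))$ is an isomorphism, there are unique classes
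$$a \in \pi_2(N^1), \qquad b \in \pi_3(N^2), \qquad c \in \pi_4(N^3)$$
that lift $\sigma h$, $\sigma(h^2)$, and $\sigma\nu$. We use the same names for their images in $\pi_*(N)$.

\begin{proposition}\label{relations}
{\rm (i)} In $\pi_4(D^2(\Lambda))$, we have $\partial(\sigma(\lambda h)) = \sigma(h\,dh)$.

{\rm (ii)} In $\pi_3(N)$, we have $\eta a = (1+V_2)b$.
\end{proposition}

\begin{proof}
The boundary maps $\pi_*(\gr^k) \to \pi_{*-1}(\gr^{k+1})$ form a derivation that annihilates $h$. So Lemma~\ref{lambda} gives $\partial_0(\sigma(\lambda h)) = \sigma(h\,dh)$. The map $\theta$ is $\varphi$-semilinear over $\pi_*(T(\Z)^{h\T})$, and the maps in the norm sequences are linear when this ring acts on the Tate spectrum through $\can$. Since $\lambda$ comes from $\TC_3(\Z)$, we have $\varphi(\lambda) = \can(\lambda)$. Hence
$$\partial_1(\sigma(\lambda h)) = \pm\lambda \cdot \partial_1(\sigma h).$$
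This is zero, because $\Sigma D^2(\Lambda)$ is $4$-connective, and (i) follows.

To prove~(ii), consider the cofibration sequence
$$S^3 \xrightarrow{\ \eta\ } S^2 \to C_{\eta} \xrightarrow{\ r\ } S^4.$$
Since $\gr^1$ is an $H\Z$-module, $\sigma h$ extends to a map $u \colon C_{\eta} \to D^1(\Lambda_1)$. The pair $(a,u)$ extends to a map from this sequence to $N^2 \to N \to D^1(\Lambda) \to \Sigma N^2$. We obtain a class $\xi \in \pi_3(N^2) = \pi_3(D^2(\Lambda))$ that maps to $\eta a$ and satisfies $r^*\xi = \partial u$. The map $r^* \colon \pi_3(D^2(\Lambda)) \to [C_{\eta},\Sigma D^2(\Lambda)]$ is bijective by connectivity. So we can write $\xi = \xi_0 + \xi_1$ with $r^*\xi_i = \partial_iu$. By Lemma~\ref{decomposition},
$$\xi_0 \in \pi_3(D^2(\Lambda_1)) = \F_2 \cdot b, \qquad \xi_1 \in \pi_3(D^2(\Lambda_2)) = \F_2 \cdot V_2b.$$
The same construction, applied to the suspension of $\gr^2 \to \Fil^1/\Fil^3 \to \gr^1$, shows that $\xi_0$ maps to $\eta\tilde{\eta}$ in $\pi_2(\Fil^1/\Fil^3) = \pi_2(\Fil^1)$. This class maps to $\eta^2 \neq 0$ in $\pi_2(\Sph)$. Thus $\xi_0 = b$, and $\eta a = (1+\epsilon V_2)b$ for some $\epsilon \in \F_2$.

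Now apply $\Phi$ to the augmentation $\Lambda \to \Sph$. The spectrum $\Phi(\Sph)$ is the fiber of $K(\Sph) \to K(\Z)$. The image of $a$ generates $\pi_2(\Phi(\Sph)) \cong \F_2$. The classes $b$ and $V_2b$ have the same image, and it is non-zero, because $\pi_4(D^1(\Sph)) = \pi_3(U) = 0$. The boundary of $\lambda \in K_3(\Z)$ has non-zero trace by Lemma~\ref{lambda}, so it is the image of $a$. Since $\eta\lambda \in K_4(\Z) = 0$, the image of $\eta a$ is zero. Therefore $\epsilon = 1$.
\end{proof}

\section{The groups $\Wh_q(M,I)$ at odd primes}\label{oddsection}

Let $p$ be an odd prime. Devalapurkar and Raksit~\cite[Thms.~0.1.4, 0.3.2]{dr} prove the following. There is a map of cyclotomic commutative ring spectra $j \to T(\Z)_p$, where $j$ has the trivial cyclotomic structure, which is equivalent to the canonical map $j \to \tau_{\geqslant 0}(j^{tC_p})$. Its fiber $Y$ satisfies $(Y \wedge Z)^{t\T}/(p,v_1) = 0$ for every $\T$-spectrum $Z$.

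We also use that $\pi_*(\Sph_p) \to \pi_*(j)$ is onto, that $C$ is $(2p^2-2p-2)$-connective, and that the non-zero homotopy groups of $j$ in positive degrees are $\pi_{2k(p-1)-1}(j) \cong \Z_p/pk$; see~\cite[Chap.~1]{ravenel}. The unit map of $T(\Z)$ factors through $H\Z$. So $j \to T(\Z)_p$ is an isomorphism on $\pi_0$ and zero on higher homotopy groups. Hence $Y$ has finite homotopy groups. In degrees less than $2p^2-2p-2$, the non-zero ones have order $p$ and lie in the degrees
\begin{equation}\label{degrees}
2k(p-1)-1 \quad (1 \leqslant k \leqslant p-1) \qquad \text{and} \qquad 2kp-2 \quad (1 \leqslant k \leqslant p-2).
\end{equation}

\begin{lemma}\label{tate}
If $Z$ is a connective $\T$-spectrum, then $(Y \wedge Z)^{t\T} = 0$.
\end{lemma}

\begin{proof}
Consider the spectra $X$ for which the inverse limit of the tower of iterated $v_1$-maps on $X/p$ is trivial. They include the bounded below spectra and are closed under limits and cofibers. So they include $X = (Y \wedge Z)^{t\T}$. Since $v_1$ acts invertibly on $X/p$, we get $X/p = 0$. But $X$ is $p$-complete, because $Y \wedge Z$ has bounded $p$-primary torsion.
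\end{proof}

We put $Y^k = \tau_{\geqslant 2k(p-1)-1}Y$, so that $Y^1 = Y$, and
$$X_k = \Sigma^{2k(p-1)-1}H\F_p \wedge S(\mathbb{C}^k)_+.$$

\begin{lemma}\label{layers}
For $1 \leqslant k \leqslant p-2$, there is an equivalence of $\T$-spectra $Y^k/Y^{k+1} \simeq X_k$. The $\T$-spectra $Y^{p-1}$ and $X_{p-1}$ have the same truncation below degree $2p^2-2p-2$.
\end{lemma}

\begin{proof}
Both truncations in the last statement are $\Sigma^{2(p-1)^2-1}H\F_p$, on which every $\T$-action is trivial. We prove the first statement by induction on $k$, together with the statement $(Y^k)^{t\T} = 0$, which for $k = 1$ is Lemma~\ref{tate}.

By~\eqref{degrees}, the quotient $Y^k/Y^{k+1}$ is the fiber of a $\T$-map
$$\kappa \colon \Sigma^{2k(p-1)-1}H\F_p \to \Sigma^{2kp-1}H\F_p.$$
This map is an element of degree $2k < 2p-2$ in the tensor product of the Steenrod algebra and $H^*(B\T;\F_p) = \F_p[t]$. So it is a multiple of $t^k$.

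The homotopy fixed point spectral sequence of $\tau_{\geqslant 1}T(\Z)_p$ is concentrated in odd total degrees, and hence degenerates. So a generator of $\pi_{2kp-1}(T(\Z)_p)$ is represented by a $\T$-map from a sphere with trivial action. Its boundary lifts to a $\T$-map $S^{2kp-2} \to Y^k$ that generates $\pi_{2kp-2}(Y^k)$. If $\kappa$ were zero, the unit map $S^{2kp-2} \to \Sigma^{2kp-2}H\F_p$ would therefore factor equivariantly through $Y^k$. This is impossible, since the unit map induces a non-zero map of Tate spectra, while $(Y^k)^{t\T} = 0$.

Thus $\kappa$ is a unit multiple of the Euler class $t^k$ of $\mathbb{C}^k$, whose fiber is $X_k$. As $S(\mathbb{C}^k)$ is a finite free $\T$-complex, we have $X_k^{t\T} = 0$. Hence $(Y^{k+1})^{t\T} = 0$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{odd}]
The maps $\Sph_p \to j \to T(\Z)_p$ give a cofibration sequence of cyclotomic spectra
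$$C \to T(\Sph,I)_{(p)} \to Y,$$
in which $C$ has the trivial cyclotomic structure. We smash with $Z$ and apply $\TC$. The middle term becomes $\Wh(M,I)_{(p)}$ by~\eqref{whitehead}. The right-hand term becomes $(Y \wedge Z)^{h\T} \simeq \Sigma(Y \wedge Z)_{h\T}$ by Lemma~\ref{tate}. The spectrum $C \wedge Z$ has a Frobenius lift and bounded $p$-primary torsion. So by~\eqref{pullback}, the left-hand term becomes $P(C \wedge Z) \simeq C \wedge P(Z)$. This proves~(i).

Since $P(Z)$ is $(-1)$-connective, $C \wedge P(Z)$ is $(2p^2-2p-3)$-connective. This gives the isomorphism in~(ii). The spectral sequence is the one induced by the finite filtration $0 \to Y^{p-1} \to \dots \to Y^1$, and Lemma~\ref{layers} identifies its $E^1$-term in total degrees at most $2p^2-2p-2$.

The differentials increase $k$ and lower the total degree by one, and $A_q^k = 0$ for $q < 2k(p-1)$. This gives the first statement of~(iii). Suppose that $G$ has cohomological dimension $n < 2p-2k$. The space $S(\mathbb{C}^i) \times_{\T} BZ(g)$ fibers over $\mathbb{CP}^{i-1}$ with fiber $BZ(g)$, so its homology vanishes above degree $n+2i-2$. Hence, for all $i \leqslant k$, the group $A_q^i$ is zero unless $2i(p-1) \leqslant q < 2(i+1)(p-1)$. In the stated range, $A_q^k$ is therefore the only term of total degree $q$, and no differential enters or leaves it.
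\end{proof}

\section{The groups $\Wh_q(M,I)$ for $q \leqslant 4$}\label{lowsection}

Let $L$ be any pointed space with a right $\W$-action, and let $Z = \Sigma^{\infty}L$. We abbreviate $H_s = \tilde{H}_s(L;\F_2)$ and $H_s^{\T} = \tilde{H}_s^{\T}(L;\F_2)$. The equivalence $Z \wedge_{\Lambda} N^k \simeq \Phi^k(Z)$ gives pairings
$$\pi_s(Z) \otimes \pi_t(N^k) \to \pi_{s+t}(\Phi^k(Z)), \qquad y \otimes x \mapsto y \cdot x,$$
that satisfy $y \cdot V_2x = \psi(y) \cdot x$. There are compatible pairings for $D^k$.

By Lemma~\ref{graded}~(ii), we have $D^1(Z) \simeq \Sigma U \wedge Z$. The spectrum $\Sigma U$ is the wedge of $\Sigma B_1 = \Sigma^2H\F_2$ and a $5$-connective spectrum whose fifth homotopy group is $\F_2 \cdot \sigma(\lambda h)$. Hence
\begin{equation}\label{weightone}
\pi_q(D^1(Z)) = H_{q-2} \quad (q \leqslant 4), \qquad \pi_5(D^1(Z)) = H_3 \oplus H_0 \cdot \sigma(\lambda h).
\end{equation}
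Since $\Sigma N^2$ is $4$-connective, the composite $\Sigma^2\Sph/2 \to \Sigma^2H\F_2 \to \Sigma U \to D^1(\Lambda)$ lifts to $N$. The lift extends $a$ and induces a map
$$\bar{a} \colon \pi_s(Z/2) \to \pi_{s+2}(\Phi(Z)).$$
Its composite with the map to $\pi_{s+2}(D^1(Z))$ is the Hurewicz map to the summand $H_s$.

\begin{lemma}\label{hurewicz}
The Hurewicz map $\pi_s(Z/2) \to H_s$ is surjective for $s \leqslant 3$.
\end{lemma}

\begin{proof}
The spectrum $Z$ is a wedge of copies of $\Sph$ and of suspension spectra of connected spaces, so we may assume that $L$ is connected. In the Atiyah--Hirzebruch spectral sequence $\tilde{H}_s(L;\pi_t(\Sph/2)) \Rightarrow \pi_{s+t}(Z/2)$, the only possible differential on $E_{s,0}^r$ with $s \leqslant 3$ is then $d^2 \colon H_3 \to H_1$. It is dual to $Sq^2$, which vanishes on the first cohomology group of a space.
\end{proof}

Let $E(L)$ be the cokernel of the map $\tilde{H}_0(L;\Z/24) \to \pi_4(\Phi(Z))$ that takes $y$ to $y \cdot c$.

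\begin{proposition}\label{low}
There are natural isomorphisms $\pi_2(\Phi(Z)) \cong H_0$ and $\pi_3(\Phi(Z)) \cong H_0 \oplus H_1$. There is a natural exact sequence
$$0 \to H_1^{\T} \to E(L) \to H_2 \to 0,$$
in which twice any lift of $x \in H_2$ is $\rho(1+\psi)\beta(x)$.
\end{proposition}

\begin{proof}
Let $e \in \pi_4(N^2)$ be the boundary of $\sigma(\lambda h)$. By~\eqref{weightone} and Lemma~\ref{hurewicz}, the boundary map $\pi_q(D^1(Z)) \to \pi_{q-1}(\Phi^2(Z))$ is zero for $q \leqslant 4$, and it has image $\pi_0(Z) \cdot e$ for $q = 5$. Since $\Phi^2(Z)$ is $3$-connective with $\pi_3(\Phi^2(Z)) = H_0 \cdot b$, we get $\pi_2(\Phi(Z)) = H_0$ and the exact sequences
\begin{gather}
0 \to H_0 \to \pi_3(\Phi(Z)) \to H_1 \to 0, \label{three} \\
0 \to \pi_4(\Phi^2(Z))/\pi_0(Z) \cdot e \to \pi_4(\Phi(Z)) \to H_2 \to 0. \label{four}
\end{gather}
The Hurewicz map identifies the kernel of $\pi_1(Z) \to \pi_1(\Sigma^{\infty}\pi_0(L))$ with $H_1(L;\Z)$. Since $2a = 0$, the map $y \mapsto y \cdot a$ on this kernel factors through $H_1(L;\Z)/2 = H_1$. It is a natural section of~\eqref{three}.

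The spectrum $\Phi^3(Z)$ is $4$-connective with $\pi_4(\Phi^3(Z)) = \pi_0(Z) \cdot c$. Hence the quotient of $\pi_4(\Phi^2(Z))$ by $\pi_0(Z) \cdot c$ is $\pi_4(D^2(Z))$. By~\eqref{four} and Prop.~\ref{relations}~(i), the kernel of $E(L) \to H_2$ is therefore
$$\pi_4(D^2(Z))/\pi_0(Z) \cdot \sigma(h\,dh).$$
The cofibration sequence of $\T$-spectra $\tau_{\geqslant 3}\gr^2 \to \gr^2 \to \Sigma^2H\F_2$ gives an exact sequence
$$\pi_0(Z) \otimes \pi_3(\gr^2) \to \pi_4(D^2(Z)) \to H_1^{\T} \to 0.$$
So Lemma~\ref{graded}~(iii) identifies the kernel with $H_1^{\T}$. Under this identification, the class $y \cdot b$ with $y \in \pi_1(Z)$ corresponds to the image by $\rho$ of the mod $2$ Hurewicz image of $y$.

Finally, let $x \in H_2$, and lift it to $\tilde{x} \in \pi_2(Z/2)$. Its image $y \in \pi_1(Z)$ under the pinch map has mod $2$ Hurewicz image $\beta(x)$. Twice the identity map of $\Sph/2$ is the composite of the pinch map, $\eta$, and the inclusion of the bottom cell. Hence, by Prop.~\ref{relations}~(ii),
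$$2\bar{a}(\tilde{x}) = y \cdot \eta a = (y + \psi(y)) \cdot b.$$
This proves the last statement for one lift of $x$. Since $2H_1^{\T} = 0$, it holds for all lifts.
\end{proof}

It remains to split off the subgroup $\pi_0(Z) \cdot c$. We write $\mathbb{N}^{\times} = \pi_0(\W)$ for the multiplicative monoid of positive integers.

\begin{lemma}\label{discrete}
If $S$ is a pointed $\mathbb{N}^{\times}$-set, then $y \mapsto y \cdot c$ is an isomorphism
$$\tilde{H}_0(S;\Z/24) \xrightarrow{\ \sim\ } \pi_4(\Phi(S)).$$
\end{lemma}

\begin{proof}
The map is onto, since $E(S) = 0$ by Prop.~\ref{low}. Let $p$ be $2$ or $3$. As $\T$ acts trivially on $S$, the map~\eqref{log} gives a natural composite
$$\Phi(S) \to \TC(\Sigma^{\infty}S) \to (\Sigma(\Sigma^{\infty}S)_{h\T})_p \to (\Sigma\Sigma^{\infty}S)_p,$$
and hence a natural map $\ell \colon \pi_4(\Phi(S)) \to \tilde{H}_0(S;\Z_p/24)$.

Suppose first that $S$ is the two-point set $S_0$ on which every $V_n$ with $n > 1$ acts by the constant map. Then all Frobenius lifts are null, and the composite is the evident map $\Sigma(\Fil^1)_{h\T} \to \Sigma\Sph_p$. It is onto on $\pi_4$, because $\tau_{\geqslant 1}\Sph \to \Sph$ factors through $\Fil^1$. Since the image of $c$ generates $\pi_4(\Phi(S_0))$, the map $\ell$ takes it to a unit.

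Next, let $\Lambda' = \Sigma^{\infty}\mathbb{N}_+^{\times}$ and $N' = \Phi(\Lambda')$. The ring $R = \pi_0(\Lambda')$ is the polynomial ring over $\Z$ on the $V_l$ with $l$ prime. By naturality, the map $\ell \colon \pi_4(N') \to R \otimes \Z_p/24$ is $R$-linear. Naturality for the projection $\mathbb{N}_+^{\times} \to S_0$ shows that the constant term of $\ell(c)$ is a unit, so $\ell(c)$ is not a zero-divisor. Using both primes, we find that $\pi_4(N') \cong R/24$ with generator $c$. By Prop.~\ref{low}, we also have $\pi_2(N') \cong \pi_3(N') \cong R/2$.

For general $S$, we have $\Phi(S) \simeq S \wedge_{\Lambda'} N'$, and the Postnikov tower of $N'$ gives a spectral sequence
$$E_{s,t}^2 = \operatorname{Tor}_s^R(\tilde{H}_0(S;\Z),\pi_t(N')) \Rightarrow \pi_{s+t}(\Phi(S)).$$
Since $\tilde{H}_0(S;\Z)$ is a free abelian group, $E_{s,t}^2 = 0$ for $s > 0$ and $t \leqslant 4$. Hence $\pi_4(\Phi(S)) = E_{0,4}^2 = \tilde{H}_0(S;\Z/24)$.
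\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
Let $L = LM/M$. By~\eqref{whitehead} and Prop.~\ref{filtration}, the spectrum $\Wh(M,I) \simeq \Phi(L)$ is $2$-connective. Prop.~\ref{low} gives the groups in degrees $2$ and $3$. By Lemma~\ref{discrete}, the $\W$-map $L \to \pi_0(L)$ induces a natural retraction of the map $\tilde{H}_0(L;\Z/24) \to \pi_4(\Phi(L))$. Hence
$$\Wh_4(M,I) \cong \tilde{H}_0(L;\Z/24) \oplus E(L),$$
and Prop.~\ref{low} shows that $E = E(L)$ is as stated.
\end{proof}

\begin{remark}
For the circle, Thm.~\ref{main} gives
$$\Wh_4^{\Top}(S^1) \cong \bigoplus_{n \in \Z \smallsetminus \{0\}} \Z/24 \; \oplus \bigoplus_{n \in 2\Z \smallsetminus \{0\}} \Z/2.$$
Summands of order $4$ occur already for the Klein bottle. Let $G = \langle s,t \mid tst^{-1} = s^{-1} \rangle$. The element $t^2$ is central, and $\beta$ takes the generator of $H_2(G;\F_2)$ to the class of $s$, which is non-zero in $H_1(G/\langle t^2 \rangle;\F_2)$. The term contributed by $\psi$ lies in the summand indexed by $t^4$. So $\rho(1+\psi)\beta$ is non-zero.
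\end{remark}

\begin{proof}[Proof of Cor.~\ref{sharp}]
By Thm.~\ref{main}, the first statement holds with $X = \T_+ \wedge (\Sigma^2H\F_2 \vee \Sigma^3H\F_2)$.

For the second, let $G_m = C_m \times Q_8$, where $m$ is odd and $Q_8$ is the quaternion group. Let $r(m)$ be the number of cyclic summands of order $4$ in the finite group $\Wh_4(BG_m,I)_{(2)}$. The $\T$-map $LBG_m \to C_m \times LBQ_8$ is a $2$-local stable equivalence. Hence, for any $\T$-spectrum $X$, the $2$-localization of $\pi_4((X \wedge LBG_m/BG_m)_{h\T})$ has the form $A \oplus (A')^{m-1}$, with $A$ and $A'$ independent of $m$. If it were isomorphic to $\Wh_4(BG_m,I)_{(2)}$ for all odd $m$, then $r(1)$, $r(3)$, and $r(5)$ would form an arithmetic progression.

By Thm.~\ref{main}, the number $r(m)$ is the rank of $\rho(1+\psi)\beta$. A non-central element of $G_m$ has centralizer $C_m \times C_4$, on whose homology $\beta$ vanishes. For $g$ in the center $C_{2m}$, the map $\beta$ is onto $H_1(G_m;\F_2) = \F_2^2$, because $H_1(Q_8;\Z) = (\Z/2)^2$. The map $\rho$ is injective on this group. Hence $r(m)$ is twice the rank of $1+\psi$ on $\F_2[C_{2m}]/\F_2 \cdot 1$, where $\psi(g) = g^2$. The kernel of $1+\psi$ has one basis element for each orbit of the squaring map on $C_m \smallsetminus \{1\}$. For $m = 1$, $3$, and $5$, the number of orbits is $0$, $1$, and $1$. So $r(1) = 2$, $r(3) = 8$, and $r(5) = 16$, which is not an arithmetic progression.
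\end{proof}

\end{document}
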